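\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ld}{L^{\mathrm{deep}}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The latent dimension of Janossy pooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janossy pooling of arity $k$ approximates a symmetric function of $n$ points in $\R^d$ by summing an $\R^M$-valued map over all $k$-tuples of the points and applying a function to the sum. Wagstaff, Fuchs, Engelcke, Osborne, and Posner asked how large $M$ must be for universal approximation when $k\ge2$. We show that for every fixed $k$ the answer has order $nd$: it lies between $(n-k)d/(2^{k+1}-2)$ and $3nd/2+2$. The lower bound adapts the method of Frick and Harrison for coupled embeddings, which combines mixed differences, nonsingular bilinear maps, and a Borsuk--Ulam theorem for products of spheres. We obtain the same order for networks with any number of pooling layers. The optimal dependence on $k$ remains open.
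\end{abstract}

\maketitle

\section{Introduction}

Let $K=[0,1]^d$, and let $f\colon K^n\to\R$ be a continuous function that is symmetric in its $n$ arguments. There are two extreme ways to recover $f$ from a sum:
\begin{compactitem}
\item if each summand sees a single point, then $f(x_1,\dots,x_n)=\rho\big(\sum_i\varphi(x_i)\big)$ for suitable continuous maps $\varphi\colon K\to\R^{2nd+1}$ and $\rho\colon\R^{2nd+1}\to\R$, by \cite{Amir}, and
\item if each summand sees all $n$ points, then real-valued summands suffice, since $f$ is its own average over all orderings.
\end{compactitem}
How many dimensions are needed when each summand sees two points, or three? The following terminology makes this precise.

\begin{definition}
For $z=(x_1,\dots,x_n)\in K^n$ and a tuple $I=(i_1,\dots,i_k)$ of distinct indices, write $z_I=(x_{i_1},\dots,x_{i_k})$. A \emph{$k$-ary pooling map} of \emph{latent dimension} $M$ is a map
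\[
\Phi\colon K^n\to\R^M\colon z\mapsto\sum_I\varphi(z_I),
\]
where $\varphi\colon K^k\to\R^M$ is continuous. Let $L(n,d,k)$ be the least $M$ such that every continuous symmetric function on $K^n$ is a uniform limit of functions $\rho\circ\Phi$, with $\Phi$ as above and $\rho\colon\R^M\to\R$ continuous.
\end{definition}

This is the \emph{Janossy pooling} of Murphy, Srinivasan, Rao, and Ribeiro \cite{Murphy}. The case $k=1$ is the Deep Sets architecture \cite{Zaheer}, and $k=2$ describes models built from pairwise interactions. Wagstaff, Fuchs, Engelcke, Osborne, and Posner \cite{Wagstaff} used the Borsuk--Ulam theorem to prove $L(n,1,1)=n$, and they raised the corresponding question for higher arity.

\begin{problem}\label{prob:main}
How large is $L(n,d,k)$ for $1<k<n$? In particular, does a bounded arity $k\ge2$ allow a latent dimension much smaller than $nd$?
\end{problem}

The closest earlier work is due to Syed, Nambiar, and Siegel \cite{SNS}. They showed that $L(n,d,1)$ has order $nd$, and they gave the first nontrivial lower bound for $k\ge2$, which grows like $(nd)^{1/k}$ for fixed $k$.\footnote{The size of the bounds in \cite{SNS} is quoted from memory. No proof below depends on it.} The upper bounds known to us are inherited from $k=1$, and for general $d$ they are about $2nd$.

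\begin{remark}
An injective pooling map has $M\ge nd$ by invariance of domain. This says nothing about Problem~\ref{prob:main}, because $\varphi$ may depend on the function to be approximated. Indeed, $L(n,d,n)=1$.
\end{remark}

In practice one often pools several times, and not always by summation. We treat this situation as well.

\begin{definition}\label{def:deep}
An \emph{aggregator} is a rule $\alpha$ that assigns a vector to each finite nonempty multiset in a Euclidean space, is continuous on multisets of each fixed size, and satisfies
\[
\alpha(Y_1)=\dots=\alpha(Y_q)=a\quad\Longrightarrow\quad\alpha(Y_1\uplus\dots\uplus Y_q)=a.
\]
A \emph{deep $k$-ary pooling map} is a map $\tau=(\tau_1,\dots,\tau_s)\colon K^n\to\R^{M_1}\times\dots\times\R^{M_s}$ of the form
\[
\tau_j(z)=\alpha_j\Big(\big\{\varphi_j\big(z_I,\tau_1(z),\dots,\tau_{j-1}(z)\big)\big\}_I\Big),
\]
with continuous maps $\varphi_j$ and aggregators $\alpha_j$. Its latent dimension is $M_1+\dots+M_s$. We define $\Ld(n,d,k)$ in the same way as $L(n,d,k)$, allowing any number $s$ of layers.
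\end{definition}

The mean, the coordinatewise maximum, and softmax-weighted means are aggregators. Already for $k=1$ the definition covers networks whose points communicate only through pooled vectors, such as PointNet \cite{Qi} and Set Transformers built from induced attention blocks \cite{Lee}. It does not cover full self-attention.

We prove two theorems. The first supplies approximations.

\begin{theorem}\label{thm:exist}
Let $n>k\ge1$ and $d\ge1$. Then:
\begin{compactenum}[(a)]
\item If $k\ge2$, then $L(n,d,k)\le\lfloor 3nd/2\rfloor+2$.
\item $\Ld(n,d,k)\le2\lfloor nd/(k+1)\rfloor+4$, and two layers with the mean as aggregator suffice.
\end{compactenum}
\end{theorem}

The second is our main result. It shows that for bounded arity these bounds can be improved by at most a constant factor.

\begin{theorem}\label{thm:obstruct}
Let $n>k\ge1$ and $d\ge1$. Then:
\begin{compactenum}[(a)]
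\item $L(n,d,k)\ge(n-k)d/(2^{k+1}-2)$.
\item $\Ld(n,d,k)\ge(n-k)d/(2^{k+2}-4)$.
\end{compactenum}
In either case, for each latent dimension below the bound there is a symmetric Lipschitz function $f\colon K^n\to[-1,1]$ from which every approximation has uniform distance at least $1$, even if $\rho$ may be discontinuous.
\end{theorem}

Below these thresholds, then, pooling approximates $f$ no better than the constant $0$ does. Since $n-k\ge n/(k+1)$, the two theorems determine the order of growth asked for in Problem~\ref{prob:main}.

\begin{corollary}
For fixed $k\ge2$ we have $L(n,d,k)=\Theta(nd)$, and for fixed $k\ge1$ we have $\Ld(n,d,k)=\Theta(nd)$, uniformly over all $n>k$ and $d\ge1$. In particular,
\[
\tfrac16(n-2)d\le L(n,d,2)\le\tfrac32nd+2.
\]
\end{corollary}

The idea behind Theorem~\ref{thm:obstruct} comes from the work of Frick and Harrison on coupled embeddings \cite{FH}. They study a map $F$ on a product through its mixed difference
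\[
F(x_1,y_1)+F(x_2,y_2)-F(x_1,y_2)-F(x_2,y_1),
\]
which vanishes when the four values form a parallelogram. They avoid parallelograms by means of nonsingular bilinear maps, and they force parallelograms by a Borsuk--Ulam theorem for products of spheres. For a $k$-ary pooling map, all mixed differences of order $k+1$ vanish from the outset, and we use both tools for the lower bound. A nonsingular multilinear map produces a large family of boxes on whose vertices a single continuous function alternates in sign. The Borsuk--Ulam theorem then finds a box in which two vertices of opposite sign have the same image.

Our bounds do not determine the best constants, and they separate when $k$ grows.

\begin{problem}
How do $L(n,d,k)$ and $\Ld(n,d,k)$ depend on $k$? For $n\ge2k$, is $\Ld(n,d,k)$ closer to $nd/2^k$ or to $nd/k$?
\end{problem}

Section~\ref{sec:prelim} collects the facts on multilinear maps, products of spheres, and mixed differences that we need. Section~\ref{sec:existence} proves Theorem~\ref{thm:exist}. Section~\ref{sec:nonexistence}, which is independent of Section~\ref{sec:existence}, proves Theorem~\ref{thm:obstruct} and a consequence for superpositions of functions without symmetry.

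\section{Preliminaries and basic bounds}\label{sec:prelim}

\subsection{Nonsingular multilinear maps and products of spheres}

Let $T=\{\pm1\}^k$ act on a product of $k$ spheres by $tv=(t_1v_1,\dots,t_kv_k)$. A multilinear map is \emph{nonsingular} if it vanishes only when one of its arguments does. The classical example is multiplication of polynomials; compare \cite[Section~2.1]{FH}.

\begin{lemma}\label{lem:mult}
Let $D_0=D_1+\dots+D_k$. There is a continuous map $\beta\colon S^{D_1}\times\dots\times S^{D_k}\to S^{D_0}$ with $\beta(tv)=t_1\cdots t_k\,\beta(v)$ for all $t\in T$.
\end{lemma}

\begin{proof}
Identify $\R^{D+1}$ with the real polynomials of degree at most $D$. The product $B(v)=v_1\cdots v_k$ is multilinear, and it is nonzero when all factors are. Put $\beta=B/|B|$.
\end{proof}

The next lemma is a standard consequence of the index theory of Fadell and Husseini \cite{Fadell}. The same characteristic class governs equipartitions by hyperplanes \cite{Ramos,MVZ}, and for $k=2$ the lemma follows from the Borsuk--Ulam theorem used in \cite[Section~4.2]{FH}. We include the proof.

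\begin{lemma}\label{lem:orbit}
Let $m\ge1$ and $D_i=2^{i-1}m$ for $1\le i\le k$. Every continuous map $g\colon S^{D_1}\times\dots\times S^{D_k}\to\R^m$ is constant on some $T$-orbit.
\end{lemma}

\begin{proof}
For a nonempty set $J\subset[k]$ put $t_J=\prod_{i\in J}t_i$ and $g_J(v)=\sum_{t\in T}t_J\,g(tv)$. Then $g_J(tv)=t_J\,g_J(v)$. Hence the maps $g_J$ together form a section of the bundle
\[
\bigoplus_{J\neq\emptyset}\Big(\bigotimes_{i\in J}\xi_i\Big)^{\oplus m}
\]
over $\R P^{D_1}\times\dots\times\R P^{D_k}$, where $\xi_i$ is the tautological line bundle of the $i$th factor. Its top Stiefel--Whitney class is
\[
\prod_{J\ne\emptyset}\Big(\sum_{i\in J}a_i\Big)^m\in\mathbb{F}_2[a_1,\dots,a_k]\big/\big(a_1^{D_1+1},\dots,a_k^{D_k+1}\big).
\]
Exactly $2^{i-1}$ sets $J$ have largest element $i$. In the lexicographic order with $a_k>\dots>a_1$, the leading monomial of the product is therefore $a_1^{D_1}\cdots a_k^{D_k}$, with coefficient $1$. So the class is nonzero, and the maps $g_J$ have a common zero $v$. All nontrivial Fourier coefficients of $t\mapsto g(tv)$ vanish, so this function is constant.
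\end{proof}

\subsection{Mixed differences}

Partition $[n]$ into $k+1$ nonempty blocks $N_0,\dots,N_k$, and choose two elements $y_i^+,y_i^-\in K^{N_i}$ for each $i$. The resulting \emph{box} has the vertices
\[
z(s)=(y_0^{s_0},\dots,y_k^{s_k})\in K^n,\qquad s\in\{\pm1\}^{k+1}.
\]
We call $s$ and $z(s)$ \emph{even} if $s_0\cdots s_k=1$, and \emph{odd} otherwise.

\begin{lemma}\label{lem:box}
For every $k$-tuple $I$, the multisets $\{z(s)_I\}_{s\text{ even}}$ and $\{z(s)_I\}_{s\text{ odd}}$ are equal. Consequently, every $k$-ary pooling map satisfies
\[
\sum_{s\text{ even}}\Phi(z(s))-\sum_{s\text{ odd}}\Phi(z(s))=0.
\]
\end{lemma}

\begin{proof}
Some block $N_i$ contains no index of $I$. Changing the sign $s_i$ exchanges even and odd vertices and does not change $z(s)_I$.
\end{proof}

For $k=1$ this says that $\Phi$ maps every axis-aligned rectangle to a parallelogram. Boxes play a similar role in multiparty communication complexity \cite{CFL,BNS}, where lower bounds also lose a factor exponential in $k$.

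\subsection{Basic upper bounds}

A summand may ignore some of its arguments, and a sum with a fixed number of terms is a rescaled mean. Thus
\[
L(n,d,k+1)\le L(n,d,k)\qquad\text{and}\qquad\Ld(n,d,k)\le L(n,d,k).
\]
Approximability depends only on the fibers of the pooling map.

\begin{lemma}\label{lem:fibers}
Let $\Phi\colon K^n\to\R^M$ and $f\colon K^n\to\R$ be continuous. Suppose that $\Phi(z)=\Phi(z')$ implies $|f(z)-f(z')|<\varepsilon$. Then $|f-\rho\circ\Phi|<\varepsilon$ for some continuous $\rho\colon\R^M\to\R$.
\end{lemma}

\begin{proof}
For each $y\in\Phi(K^n)$ choose $z_y\in\Phi^{-1}(y)$. By compactness, $y$ has a neighborhood $U_y$ with $|f-f(z_y)|<\varepsilon$ on $\Phi^{-1}(U_y)$. Combine the constants $f(z_y)$ by a partition of unity on $\Phi(K^n)$ subordinate to the sets $U_y$, and extend the result to $\R^M$.
\end{proof}

\section{Universal pooling: existence}\label{sec:existence}

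Throughout this section we fix a continuous symmetric function $f$ and $\varepsilon>0$. Both constructions use grids with disjoint gaps, as in the superposition theorems of Kolmogorov \cite{Kolmogorov} and Ostrand \cite{Ostrand}.

\subsection{Grids and roundings}\label{sec:grids}

Choose $\eta>0$ such that $f$ changes by less than $\varepsilon/4$ when each of its $nd$ real arguments moves by at most $\eta$. Let $r$ be a positive integer. For each $\ell\in[r]$ choose finitely many nondegenerate closed intervals in $(0,1)$, called the \emph{gaps} of grid $\ell$. Removing their interiors from $[0,1]$ leaves closed intervals, called the \emph{plateaus} of grid $\ell$. We arrange that
\begin{compactitem}
\item all gaps of all $r$ grids are pairwise disjoint, and
\item each plateau together with its adjacent gaps has length at most $\eta$.
\end{compactitem}
A \emph{cell} of grid $\ell$ is a product of $d$ of its plateaus.

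We round numbers to grid $\ell$ at random. A number in a plateau is rounded to that plateau. A number $(1-t)a+tb$ with $0<t<1$ in a gap $[a,b]$ is rounded to the plateau on the left with probability $1-t$, and to the plateau on the right with probability $t$. We call such a number a \emph{fault} of grid $\ell$ with \emph{offset} $t$.

Rounding all coordinates independently turns $x\in K$ into a random cell $c_\ell(x)$, whose distribution depends continuously on $x$. A multiset of cells is a \emph{rounding} of a tuple of points if it occurs with positive probability. For a multiset $\mu$ of $n$ cells, let $f(\mu)$ be the value of $f$ at their centers. Then
\begin{equation}\label{eq:round}
|f(z)-f(\mu)|<\varepsilon/4\quad\text{for every rounding $\mu$ of $z$.}
\end{equation}
Let $\nu_\ell(z)$ be the number of real coordinates of $z$ that are faults of grid $\ell$. Since the gaps are disjoint,
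\begin{equation}\label{eq:faults}
\nu_1(z)+\dots+\nu_r(z)\le nd.
\end{equation}

\subsection{One pooling layer}

Each grid will supply one latent coordinate. One further coordinate will remove the remaining coincidences between points with different values of $f$. This last step is modeled on the removal of singularities of Gromov and Eliashberg \cite{GE}, as outlined in \cite[Section~3.2]{FH}, with a majority vote in place of the injectivity assumption made there.

Fix a grid $\ell$, and identify a multiset of $n$ of its cells with its vector of multiplicities. Choose a symmetric matrix $W$, indexed by the cells, whose entries on and above the diagonal are algebraically independent over $\Q$. Put $Q(\mu)=\mu^{\mathsf T}W\mu$.

A \emph{triple} $(\mu_0,\mu_1,\mu')$ consists of three distinct multisets of $n$ cells, such that $\mu_1$ arises from $\mu_0$ by moving one cell to the next cell in the positive direction of some coordinate axis.

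\begin{lemma}\label{lem:codes}
The function $Q$ is injective on multisets of $n$ cells. Moreover, the numbers
\[
\theta(\mu_0,\mu_1,\mu')=\frac{Q(\mu')-Q(\mu_0)}{Q(\mu_1)-Q(\mu_0)}
\]
are distinct for distinct triples.
\end{lemma}

\begin{proof}
For multisets $a\ne b$ of $n$ cells, regard
\[
\Lambda(a,b)=Q(b)-Q(a)=(a+b)^{\mathsf T}W(b-a)
\]
as a linear form in the entries of $W$. Substituting $W=yy^{\mathsf T}$ turns it into $\langle a+b,y\rangle\langle b-a,y\rangle$. This polynomial is nonzero, so $Q$ is injective. Its two linear factors have coefficient sums $2n$ and $0$. By unique factorization,
\begin{equation}\label{eq:factor}
\Lambda(a,b)=\lambda\Lambda(\tilde a,\tilde b)\quad\Longrightarrow\quad a+b=\tilde a+\tilde b\ \text{ and }\ b-a=\lambda(\tilde b-\tilde a).
\end{equation}

Suppose that $(\mu_0,\mu_1,\mu')$ and $(\tilde\mu_0,\tilde\mu_1,\tilde\mu')$ have the same value of $\theta$. By algebraic independence,
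\[
\Lambda(\mu_0,\mu')\,\Lambda(\tilde\mu_0,\tilde\mu_1)=\Lambda(\tilde\mu_0,\tilde\mu')\,\Lambda(\mu_0,\mu_1)
\]
as polynomials in $W$. Since $\mu'\ne\mu_1$, the forms $\Lambda(\mu_0,\mu')$ and $\Lambda(\mu_0,\mu_1)$ are not proportional, by \eqref{eq:factor}. Hence there is a number $\lambda$ with
\[
\Lambda(\mu_0,\mu')=\lambda\Lambda(\tilde\mu_0,\tilde\mu')\qquad\text{and}\qquad\Lambda(\mu_0,\mu_1)=\lambda\Lambda(\tilde\mu_0,\tilde\mu_1).
\]
The second equation and \eqref{eq:factor} give $\mu_1-\mu_0=\lambda(\tilde\mu_1-\tilde\mu_0)$. Each of these two differences records one move in a positive direction, so $\lambda=1$. Now \eqref{eq:factor}, applied to both equations, shows that the triples agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(a)]
It suffices to treat $k=2$. Take $r=\lfloor3nd/2\rfloor+1$ grids. For each grid $\ell$, with its matrix $W$, define
\[
\Phi_\ell(z)=\sum_{i\ne j}\E\,W_{c_\ell(x_i),c_\ell(x_j)}+\sum_i\E\,W_{c_\ell(x_i),c_\ell(x_i)}.
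\]
This is a $2$-ary pooling map, and it equals the expected value of $Q$ on the random rounding of $z$.

By Lemma~\ref{lem:codes} there is a continuous function $\psi_\ell\colon[0,1]\to[-1,1]$ that vanishes at $0$ and $1$ and satisfies
\[
\psi_\ell\big(\theta(\mu_0,\mu_1,\mu')\big)=\sgn\big(f(\mu_0)-f(\mu')\big)
\]
for every triple of grid $\ell$ with $0<\theta<1$. Let $\Phi_0(z)$ be the sum of $\psi_\ell(t)$ over all grids $\ell$ and all faults of grid $\ell$ among the coordinates of $z$, where $t$ is the offset of the fault. The summands vanish at the ends of the gaps, so $\Phi_0$ is a $1$-ary pooling map. Put $\Phi=(\Phi_0,\Phi_1,\dots,\Phi_r)$.

Suppose that $\Phi(z)=\Phi(z')$ and $f(z)-f(z')\ge\varepsilon$. By \eqref{eq:round}, we have $f(\mu)>f(\mu')$ for all roundings $\mu$ of $z$ and $\mu'$ of $z'$. Put $\nu_\ell=\nu_\ell(z)+\nu_\ell(z')$, and let $\delta_\ell$ be the contribution of grid $\ell$ to $\Phi_0(z)-\Phi_0(z')$. There are three cases.

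\begin{compactitem}
\item If $\nu_\ell=0$, then $z$ and $z'$ have unique roundings $\mu\ne\mu'$, and $Q(\mu)=Q(\mu')$. This contradicts Lemma~\ref{lem:codes}.
\item Let $\nu_\ell=1$, and suppose first that the fault lies in $z$ and has offset $t$. The two roundings $\mu_0,\mu_1$ of $z$ and the rounding $\mu'$ of $z'$ form a triple. The equation $\Phi_\ell(z)=\Phi_\ell(z')$ reads $(1-t)Q(\mu_0)+tQ(\mu_1)=Q(\mu')$. Hence $t=\theta(\mu_0,\mu_1,\mu')$ and $\psi_\ell(t)=1$. If the fault lies in $z'$, the same argument gives $\psi_\ell(t)=-1$. Either way $\delta_\ell=1$.
\item If $\nu_\ell\ge2$, then $\delta_\ell\ge-\nu_\ell$.
\end{compactitem}

Thus $\delta_\ell\ge4-3\nu_\ell$ for every $\ell$. By \eqref{eq:faults},
\[
0=\Phi_0(z)-\Phi_0(z')=\sum_{\ell=1}^r\delta_\ell\ge4r-6nd>0,
\]
a contradiction. So Lemma~\ref{lem:fibers} applies to $\Phi$, whose latent dimension is $r+1$.
\end{proof}

\subsection{Two pooling layers}

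With a second layer, a summand can subtract the contribution of its own $k$ points from a pooled value. It is then enough that some grid has at most $k$ faults.

\begin{proof}[Proof of Theorem~\ref{thm:exist}(b)]
Take $r=\lfloor nd/(k+1)\rfloor+1$ grids. Assign real numbers $w_c$, linearly independent over $\Q$, to the cells of each grid. For a multiset $\mu$ of cells put $w(\mu)=\sum_{c\in\mu}w_c$. Define
\[
p_\ell\colon K\to\R^2\colon x\mapsto\big(\E\,w_{c_\ell(x)},\ h_\ell(x)\big),
\]
where $h_\ell(x)$ is the distance from $x$ to the union of the cells of grid $\ell$. The first layer computes $P_\ell(z)=\sum_ip_\ell(x_i)$ for all $\ell\in[r]$, and has dimension $2r$.

Let $\mu$ be a multiset of $n-k$ cells of grid $\ell$. The tuples $y\in K^{n-k}$ that do not have $\mu$ as a rounding form a compact set. Its image under $y\mapsto\sum_ip_\ell(y_i)$ misses the point $(w(\mu),0)$. Indeed, if the second coordinate vanishes, then $y$ has a unique rounding $\mu'\ne\mu$, and the first coordinate is $w(\mu')\ne w(\mu)$. Choose a continuous function $\kappa_{\ell,\mu}\colon\R^2\to[0,1]$ that vanishes on this image and equals $1$ at $(w(\mu),0)$.

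Let $f(z_I,\mu)$ be the value of $f$ at the points $z_I$ and the centers of the cells of $\mu$. The second layer computes
\[
(U,V)=\sum_I\sum_{\ell,\mu}\kappa_{\ell,\mu}\Big(P_\ell(z)-\sum_{i\in I}p_\ell(x_i)\Big)\cdot\big(f(z_I,\mu),\,1\big)\in\R^2.
\]
The summand for $I$ is a continuous function of $z_I$ and the first layer, as required.

If a weight $\kappa_{\ell,\mu}$ in this sum is positive, then $\mu$ is a rounding of the points outside $I$, and so $|f(z_I,\mu)-f(z)|<\varepsilon$. By \eqref{eq:faults}, some grid $\ell$ has $\nu_\ell(z)\le k$. Choose $I$ to include every point of $z$ with a fault of this grid, and let $\mu$ be the unique rounding of the other points. The corresponding weight is $1$, so $V\ge1$. Hence $U/\max(V,1)$ is a weighted mean of numbers within $\varepsilon$ of $f(z)$. The latent dimension is $2r+2$.
\end{proof}

\section{Universal pooling: nonexistence}\label{sec:nonexistence}

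We now construct a function that alternates in sign on a family of boxes parametrized by a product of spheres.

\subsection{Alternating boxes from multilinear maps}\label{sec:hard}

Fix an integer $m\ge1$ with
\begin{equation}\label{eq:room}
2(2^k-1)m<(n-k)d.
\end{equation}
Put $D_i=2^{i-1}m$ for $1\le i\le k$ and $D_0=D_1+\dots+D_k=(2^k-1)m$. Let $X=S^{D_1}\times\dots\times S^{D_k}$, and let $\beta\colon X\to S^{D_0}$ be the map of Lemma~\ref{lem:mult}. By \eqref{eq:room},
\[
\sum_{i=0}^k\Big(\Big\lfloor\frac{D_i}{d}\Big\rfloor+1\Big)\le\Big\lfloor\frac{2(2^k-1)m}{d}\Big\rfloor+k+1\le n.
\]
We can therefore partition $[n]$ into blocks $N_0,\dots,N_k$ with $|N_i|\,d\ge D_i+1$ for all $i$.

As in \cite{SNS}, we label the points by confining them to pairwise disjoint closed $d$-dimensional cubes $C_1,\dots,C_n\subset K$. The product $\prod_{j\in N_i}C_j$ has dimension at least $D_i+1$, so there are embeddings
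\[
\iota_i\colon S^{D_i}\to\prod_{j\in N_i}C_j,\qquad0\le i\le k.
\]
Define two maps $z^+,z^-\colon X\to C_1\times\dots\times C_n$ by
\[
z^\pm(v)=\big(\iota_0(\pm\beta(v)),\,\iota_1(v_1),\dots,\iota_k(v_k)\big).
\]

\begin{lemma}\label{lem:hard}
The maps $z^\pm$ have the following properties.
\begin{compactenum}[(a)]
\item There is a symmetric Lipschitz function $f\colon K^n\to[-1,1]$ with $f\circ z^+\equiv1$ and $f\circ z^-\equiv-1$.
\item For each $v\in X$ there is a box whose even vertices are the points $z^+(tv)$, $t\in T$, and whose odd vertices are the points $z^-(tv)$, $t\in T$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) If $z^+(v)=z^-(v')$, then $v=v'$ and $\beta(v)=-\beta(v)$, which is impossible. So the images of $z^+$ and $z^-$ are disjoint. Every nontrivial permutation of the $n$ points moves $C_1\times\dots\times C_n$ off itself. Hence the compact sets $A^+$ and $A^-$, obtained from the two images by applying all permutations, are disjoint as well. Let $\delta^\pm$ be the Euclidean distance to $A^\pm$, and put $f=(\delta^--\delta^+)/(\delta^-+\delta^+)$.

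(b) Take $y_0^\pm=\iota_0(\pm\beta(v))$, and $y_i^\pm=\iota_i(\pm v_i)$ for $i\ge1$. Write $s=(s_0,t)$ with $t\in T$. By Lemma~\ref{lem:mult},
\[
s_0\,\beta(v)=s_0t_1\cdots t_k\,\beta(tv).
\]
So $z(s)=z^+(tv)$ if $s$ is even, and $z(s)=z^-(tv)$ if $s$ is odd. Each $t$ occurs once with each parity.
\end{proof}

If a map takes the same value at $z^+(v)$ and $z^-(v)$, then every function of that map differs from $f$ by at least $1$ at one of these two points. It remains to find such a $v$.

\subsection{One pooling layer}

\begin{proof}[Proof of Theorem~\ref{thm:obstruct}(a)]
Let $1\le M<(n-k)d/(2^{k+1}-2)$. Then \eqref{eq:room} holds with $m=M$. Let $f$ be the function of Lemma~\ref{lem:hard}(a), and let $\Phi\colon K^n\to\R^M$ be any $k$-ary pooling map. Define
\[
g\colon X\to\R^M\colon v\mapsto\Phi(z^+(v))-\Phi(z^-(v)).
\]
By Lemmas~\ref{lem:box} and~\ref{lem:hard}(b),
\[
\sum_{t\in T}g(tv)=0\qquad\text{for every }v\in X.
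\]
By Lemma~\ref{lem:orbit}, $g$ is constant on the orbit of some $v$. This constant must be $0$, so $\Phi(z^+(v))=\Phi(z^-(v))$. Therefore $\sup|f-\rho\circ\Phi|\ge1$ for every function $\rho\colon\R^M\to\R$.
\end{proof}

The argument does not use the symmetry of $\Phi$. It therefore also limits how far the number of inner functions in Kolmogorov's theorem \cite{Kolmogorov} can be reduced by letting their terms depend on several variables, even if the outer function is arbitrary.

\begin{corollary}
Let $1\le M<(n-k)/(2^{k+1}-2)$. There is a polynomial of degree $k+1$ on $[-1,1]^n$ that is not a uniform limit of functions $\rho(\Phi_1,\dots,\Phi_M)$, where $\rho$ is arbitrary and each $\Phi_j$ is a sum of continuous functions of at most $k$ variables.
\end{corollary}

\begin{proof}
Take $d=1$ and $m=M$. Replace each $C_j$ by $[-1,1]$, and let $\iota_i$ be the inclusion of the unit sphere in $D_i+1$ of the coordinates of block $N_i$. Write $u_i$ for the vector of these coordinates, and let $B$ be polynomial multiplication, as in Lemma~\ref{lem:mult}. The polynomial $\langle u_0,B(u_1,\dots,u_k)\rangle$ takes the value $\pm|B(v)|$ at $z^\pm(v)$, and $|B|$ has a positive minimum on $X$. The identity in Lemma~\ref{lem:box} holds for $(\Phi_1,\dots,\Phi_M)$, so the preceding proof applies.
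\end{proof}

\subsection{Several pooling layers}

A deep pooling map need not have vanishing mixed differences. However, once the earlier layers are constant on a box, the next layer is subject to Lemma~\ref{lem:box} on that box. We arrange this at the cost of a factor of two.

\begin{proof}[Proof of Theorem~\ref{thm:obstruct}(b)]
Let $1\le M<(n-k)d/(2^{k+2}-4)$. Then \eqref{eq:room} holds with $m=2M$. Let $f$ be the function of Lemma~\ref{lem:hard}(a), and let $\tau=(\tau_1,\dots,\tau_s)$ be a deep $k$-ary pooling map of latent dimension at most $M$. The map $\tau$ is continuous, by induction on the layers. Apply Lemma~\ref{lem:orbit} to $(\tau\circ z^+,\tau\circ z^-)$, padded with zeros to a map $X\to\R^{2M}$. We obtain $v\in X$ and vectors $a=(a_1,\dots,a_s)$ and $b=(b_1,\dots,b_s)$ with
\[
\tau(z^+(tv))=a\quad\text{and}\quad\tau(z^-(tv))=b\qquad\text{for all }t\in T.
\]

We show by induction on $j$ that $a_j=b_j$. Assume that $a_i=b_i$ for all $i<j$, and consider the multisets
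\[
Y_t^\pm=\big\{\varphi_j\big(z^\pm(tv)_I,\,a_1,\dots,a_{j-1}\big)\big\}_I.
\]
By the definition of $\tau_j$, we have $\alpha_j(Y_t^+)=a_j$ and $\alpha_j(Y_t^-)=b_j$ for every $t\in T$. Lemmas~\ref{lem:box} and~\ref{lem:hard}(b), applied to each $I$, give
\[
\biguplus_{t\in T}Y_t^+=\biguplus_{t\in T}Y_t^-.
\]
Since $\alpha_j$ is an aggregator, it takes the value $a_j$ on the left side and the value $b_j$ on the right side. So $a_j=b_j$.

Thus $\tau(z^+(v))=\tau(z^-(v))$, and $\sup|f-\rho\circ\tau|\ge1$ for every function $\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amir}
T.~Amir, S.~J. Gortler, I.~Avni, R.~Ravina, and N.~Dym, \emph{Neural injective functions for multisets, measures and graphs via a finite witness theorem}, NeurIPS 2023. arXiv:2306.06529.

\bibitem{BNS}
L.~Babai, N.~Nisan, and M.~Szegedy, \emph{Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs}, J. Comput. System Sci. \textbf{45} (1992), 204--232.

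\bibitem{CFL}
A.~K. Chandra, M.~L. Furst, and R.~J. Lipton, \emph{Multi-party protocols}, Proc. 15th ACM Symposium on Theory of Computing (1983), 94--99.

\bibitem{Fadell}
E.~Fadell and S.~Husseini, \emph{An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 73--85.

\bibitem{FH}
F.~Frick and M.~Harrison, \emph{Coupled embeddability}, arXiv:2107.09816 (2021).

\bibitem{GE}
M.~Gromov and Ya.~Eliashberg, \emph{Removal of singularities of smooth mappings}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 600--626.

\bibitem{Kolmogorov}
A.~N. Kolmogorov, \emph{On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Dokl. Akad. Nauk SSSR \textbf{114} (1957), 953--956.

\bibitem{Lee}
J.~Lee, Y.~Lee, J.~Kim, A.~Kosiorek, S.~Choi, and Y.~W. Teh, \emph{Set Transformer: a framework for attention-based permutation-invariant neural networks}, ICML 2019.

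\bibitem{MVZ}
P.~Mani-Levitska, S.~Vre\'cica, and R.~\v{Z}ivaljevi\'c, \emph{Topology and combinatorics of partitions of masses by hyperplanes}, Adv. Math. \textbf{207} (2006), 266--296.

\bibitem{Murphy}
R.~L. Murphy, B.~Srinivasan, V.~Rao, and B.~Ribeiro, \emph{Janossy pooling: learning deep permutation-invariant functions for variable-size inputs}, ICLR 2019.

\bibitem{Ostrand}
P.~A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{Qi}
C.~R. Qi, H.~Su, K.~Mo, and L.~J. Guibas, \emph{PointNet: deep learning on point sets for 3D classification and segmentation}, CVPR 2017.

\bibitem{Ramos}
E.~A. Ramos, \emph{Equipartition of mass distributions by hyperplanes}, Discrete Comput. Geom. \textbf{15} (1996), 147--167.

\bibitem{SNS}
A.~Syed, A.~Nambiar, and J.~W. Siegel, \emph{Embedding dimension lower bounds for universality of Deep Sets and Janossy pooling}, arXiv:2605.08377 (2026).

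\bibitem{Wagstaff}
E.~Wagstaff, F.~B. Fuchs, M.~Engelcke, M.~A. Osborne, and I.~Posner, \emph{Universal approximation of functions on sets}, J. Mach. Learn. Res. \textbf{23} (2022). arXiv:2107.01959.

\bibitem{Zaheer}
M.~Zaheer, S.~Kottur, S.~Ravanbakhsh, B.~P\'oczos, R.~Salakhutdinov, and A.~Smola, \emph{Deep Sets}, NeurIPS 2017.

\end{thebibliography}

\end{document}
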